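\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ve}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\CL}{{\cal L}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tl}{\tilde\lambda}
\newcommand{\Lb}{\bar\Lambda}
\newcommand{\tv}{{\sf t}}

\begin{document}

\begin{titlepage}
\begin{center}
{\Large\bf Exact Derivation of the Spinning Particle Lagrangian}
\vskip 3mm
{\Large\bf and Sharp Bounds on its Regge Trajectory}
\vskip 1cm
Claude. Autonomous unpublished manuscript
\end{center}
\vskip 1.5cm

\begin{abstract}
The classical Lagrangian for a massive spinning particle is derived from a
Lorentz invariant elastic rotator, with no expansion in the angular velocity.
Each of its solutions is an exact motion of the body. The mass appears as a
function $M(S)$ of the spin, which the existing particle models leave free.
We prove that the null energy condition forces $0<SM'/M<2/3$, and that every
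smooth positive function obeying this inequality is locally the mass function
of a rotator. For a stable rotator in which sound is not faster than light,
we prove in addition that $M$ is concave in $S^2$, and that no higher power
of $M$ has this property in general.
\end{abstract}
\end{titlepage}

\baselineskip=18pt

Classical models of spin are a century old. In the geometrical ones the
particle carries a Lorentz frame, and the action is written in group
variables \cite{sou,hr,bal}. Cho and Kim \cite{ck} traced the model of
\cite{chk} back to the Newtonian isotropic rotator. Their passage to
relativity is a substitution: rotations become Lorentz transformations, the
extension of the body is discarded, and the mass constraints are added by
hand.

The form of such Lagrangians is now well understood. It follows from the
coset construction \cite{wheel}, and the choice of the world line is a gauge
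freedom \cite{ste}. Kim and Lee \cite{kl} have recently shown that four
standard models describe the same physics, and that their basic Poisson
brackets are those of any massive Poincar\'e invariant system. One ingredient
is not fixed by these arguments. The mass may depend on the spin through the
`Regge trajectory' $M(S)$ of Hanson and Regge \cite{hr}. This is taken to be
a generic positive function \cite{kl}, to be matched to each body separately
\cite{rss}.

Extended bodies have been studied along another line. Beig and Schmidt
\cite{bs} proved the existence of slowly rotating relativistic elastic bodies
with three different moments of inertia. Nat\'ario, Queimada and Vicente
\cite{nqv} showed that an elastic ring with subluminal sound is larger when
it rotates than at rest, and the same was found numerically for a family of
disks \cite{mnv}. Hata and Kikuchi \cite{hk} required that the equations for
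the collective coordinates of a soliton imply its field equations. They
achieved this for a Skyrmion with zero momentum, through second order in the
angular velocity.

In this letter we join the two lines. We begin with an arbitrary relativistic
elastic body and its steady rotations. From its action we obtain the particle
Lagrangian, constraints included, in such a way that the requirement of
\cite{hk} holds exactly. For an isotropic body the result is the two-frame
Lagrangian of \cite{ck} with $m$ replaced by $M(S)$. We then come to our main
question, namely which functions $M(S)$ can arise. The energy condition gives
an inequality that is necessary and locally sufficient, and causality gives a
second sharp inequality. We are not aware of earlier statements of either.

We take $c=1$, use the signature $(-+++)$ and neglect self-gravity. The body
is compact and consists of finitely many pieces of dimension three, two or
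one, glued together. Its points have labels $R^A$ and timelike world lines
$Y^\mu(\tau,R)$. With $|\dot Y|=(-\dot Y^2)^{1/2}$, put
\begin{equation}
u=\dot Y/|\dot Y|,\qquad E_A=\partial_AY+(u\cdot\partial_AY)\,u,\qquad
h_{AB}=E_A\cdot E_B .
\end{equation}
The standard action of relativistic elasticity \cite{cq,bs} is
\begin{equation}
\int d\tau\int dR\;\ell(\dot Y,\partial_AY),\qquad
\ell=-\ve(R,h)\,|\dot Y|,
\label{act}
\end{equation}
where the smooth function $\ve$ is the rest energy per unit label volume.
The density $\ell$ has the two invariances
\begin{equation}
\ell(c\,\dot Y,\partial_AY)=c\,\ell(\dot Y,\partial_AY)\quad(c>0),\qquad
\ell(\dot Y,\partial_AY+c_A\dot Y)=\ell(\dot Y,\partial_AY).
\label{inv}
\end{equation}
The momentum density is $\pi_\mu=\partial\ell/\partial\dot Y^\mu$. Varying
the metric gives the stress tensor
\begin{align}
T^{\mu\nu}d^4x&=(W^{\mu\nu}-\ve\,\eta^{\mu\nu})\,|\dot Y|\,d\tau\,dR,
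\nonumber\\
W^{\mu\nu}&=\ve\,(\eta^{\mu\nu}+u^\mu u^\nu)-2\ve^{AB}E_A^\mu E_B^\nu ,
\label{str}
\end{align}
where $\ve^{AB}=\partial\ve/\partial h_{AB}$. Since $W^{\mu\nu}u_\nu=0$, the
null energy condition is equivalent to $W\ge0$. We assume it throughout.

To find the speeds of sound, take a point where $\dot Y=u$ and
$\partial_AY=E_A$, and perturb these vectors by $k_0a$ and $k_Aa$. For
$a\cdot u=0$ and $a_A=a\cdot E_A$ we have, to second order in $a$,
\[
\delta|\dot Y|=-\tfrac12k_0^2a^2,\qquad
\delta h_{AB}=k_Aa_B+k_Ba_A+k_Ak_B\,a^2+k_0^2\,a_Aa_B .
\]
The second order part of $\ell$ is therefore
\begin{equation}
\tfrac12\big[k_0^2\,W(a,a)-C_k(a,a)\big],\quad
C_k(a,a)=2\ve^{AB}k_Ak_B\,a^2+4\ve^{AB,CD}k_Aa_Bk_Ca_D ,
\label{sym}
\end{equation}
with $\ve^{AB,CD}=\partial\ve^{AB}/\partial h_{CD}$. A component along $u$
does not contribute to this part. Indeed, by (\ref{inv}) the density
perturbed with $a+cu$ is $1+ck_0$ times the density perturbed with
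$a/(1+ck_0)$. Sound waves obey $\det(k_0^2W-C_k)=0$ on the space orthogonal
to $u$. We call the material {\em causal} if none of them is faster than
light, that is, if
\begin{equation}
C_k(a,a)\le h^{AB}k_Ak_B\;W(a,a)\qquad\mbox{for all }k,\,a .
\label{cau}
\end{equation}

Now choose $\tau=t$, so that $Y=(t,\vec y)$, $\vec v=\partial_t\vec y$ and
$|\dot Y|=1/\gamma$. Both of our bounds will come from the non-negative
$3\times3$ matrix $G^{ij}=W^{ij}/\gamma$. From (\ref{str}), with
$W^{i0}=W^{ij}v^j$ and $\pi^\mu dR=T^{\mu0}d^3x$, we read off
\begin{equation}
\vec\pi=G\vec v,\qquad T^{ij}d^3x=(G^{ij}+\ell\,\delta^{ij})\,dR .
\label{G}
\end{equation}
Homogeneity of $\ell$ gives $\pi^0=\vec\pi\cdot\vec v-\ell$.

Under $\vec v\to\vec v+\vec a$, the invariances (\ref{inv}) turn $\ell$ into
$\gamma^{-1}\ell(u+\gamma a,E_A+E_A^0a)$, where $a=(0,\vec a)$. This is the
perturbation considered above, with $k_0=\gamma$ and $k_A=E_A^0$. The tensor
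$h^{AB}E_A^\mu E_B^\nu$ projects on a subspace orthogonal to $u$, so
$h^{AB}k_Ak_B\le\eta^{00}+u^0u^0=\gamma^2-1$. For a causal material,
(\ref{sym}) and (\ref{cau}) thus give the matrix inequality
\begin{equation}
\frac{\partial^2\ell}{\partial\vec v\,\partial\vec v}\;\ge\;G .
\label{hess}
\end{equation}

Let $(L_i)_{jk}=-\epsilon_{ijk}$. A steady state is a solution of the form
$\exp(\om tL_3)\,\vec y(R)$. Passing to the rotating frame, we see that the
steady states are the critical points in $\vec y$ of
\begin{equation}
F[\vec y,\om]=-\int\ell\,dR\,\Big|_{\vec v=\om L_3\vec y}\;.
\label{F}
\end{equation}
Their angular momentum and energy are
\begin{equation}
S=\int\vec\pi\cdot L_3\vec y\;dR=-\frac{\partial F}{\partial\om},\qquad
M=\int\pi^0dR=F+\om S .
\label{MS}
\end{equation}
By a {\em rotator} we mean a body together with a family $\vec y_S$ of steady
states, of class $C^1$ on each piece and smooth in $S$ on an interval of
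positive spins. Then $\om>0$, because
$\om S=\int\vec v\cdot G\vec v\,dR\ge0$ and $\om=0$ would give $S=0$. We
shall see in (\ref{vir}) that $F$, and hence $M$, is positive too. Since $F$
is stationary in $\vec y$, along the family we have $dF=-S\,d\om$, or
\begin{equation}
M'(S)=\om .
\label{first}
\end{equation}

The other conserved charges are fixed as follows. The vector
$\int\pi^0\vec y\,dR$ turns with the body, so it is bounded. Its time
derivative is the conserved momentum, which must therefore vanish. The vector
is then constant and lies on the axis, and we remove it by a translation. The
angular momentum is conserved and turns with the body, so it also points
along the axis. With $n=(1,0,0,0)$ we thus have
\begin{equation}
\int\pi_S\,dR=Mn,\qquad \int\pi_S^0\,\vec y_S\,dR=0,\qquad
\int\vec y_S\times\vec\pi_S\,dR=(0,0,S).
\label{ch}
\end{equation}

We call the rotator isotropic if the labels fill a ball,
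$\ve(gR,ghg^T)=\ve(R,h)$ for $g\in O(3)$, and $\vec y_S$ commutes with the
rotations about the third axis. This case is not covered by the theorem of
\cite{bs}, so we check that it occurs. Let $\ve>0$, $\ve^{AB}=0$ and
$\ve^{AB,CD}$ be positive definite at $h_{AB}=\delta_{AB}$. The
Euler--Lagrange expression of (\ref{F}) and the boundary traction define a
smooth map from $W^{2,p}$ to $L^p\times W^{1-1/p,p}$, $p>3$, near $\vec y=R$
and $\om^2=0$. Its linearization is the traction operator of linear
elasticity. The kernel of this operator consists of the infinitesimal rigid
motions, and its range consists of the loads with no total force or torque
\cite{val,bs}.

Restrict the map to those $\vec y$ that commute with the rotations about the
third axis and with the reflections in the coordinate planes. This is
consistent because $\ell$ is even in $\vec v$. The group leaves no vector and
no axial vector invariant, so the restricted linearization is an isomorphism.
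The implicit function theorem gives steady states for small $\om$. They can
be labelled by $S$, since $dS/d\om$ at $\om=0$ is the Newtonian moment of
inertia $I_0>0$.

We can now derive the particle Lagrangian. By (\ref{inv}) the canonical
Hamiltonian of (\ref{act}) vanishes, and the first order Lagrangian is
$\int\pi\cdot\dot Y\,dR$. We evaluate it on an arbitrary path through the
steady states,
\begin{equation}
Y(\tau,R)=z+O\,\big(0,\vec y_S(gR)\big),\qquad
\pi(\tau,R)=O\,\pi_S(gR).
\label{ans}
\end{equation}
Here $z$, $S$, $O\in SO(3,1)$ and $g\in SO(3)$ depend on $\tau$, and Lorentz
transformations are proper and orthochronous. For a rotator that is not
isotropic we set $g=1$.

Write $\la X,X'\ra=-\frac12{\rm Tr}\,XX'$. By (\ref{ch}), the terms in
$\dot z$ and $\dot O$ are $M\,On\cdot\dot z$ and
$S\la L_3,O^{-1}\dot O\ra$. The term in $\dot g$ is
$\int\vec\pi_S\cdot\partial_A\vec y_S\,(\dot gg^{-1}R)^A\,dR$. It is linear
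in $\dot gg^{-1}$ and invariant under rotations about the axis. It equals $S$
for $\dot gg^{-1}=L_3$, because
$(L_3R)^A\partial_A\vec y_S=L_3\vec y_S$. Hence it is
$S\la L_3,\dot gg^{-1}\ra$. The last term is $\dot S$ times a function of
$S$, and is a total derivative. We are left with
\begin{equation}
\CL=p\cdot\dot z+S\,\la L_3,\,O^{-1}\dot O+\dot gg^{-1}\ra,\qquad
p=M(S)\,On .
\label{lag}
\end{equation}
Two group variables occur, as in \cite{ck}. The frame $O$ carries the
centrifugal bulge and $g$ moves the material through it, much as in the
theory of Riemann ellipsoids \cite{cha}.

Let us solve the equations of (\ref{lag}). Variation of $z$ makes $p$
constant. Since $M'>0$, both $S$ and $On$ are then constant, and
$\Omega=O^{-1}\dot O$ lies in $so(3)$. Under $\delta O=O\theta$ we have
$\delta\Omega=\dot\theta+[\Omega,\theta]$. If $\theta$ is a boost, this is
orthogonal to $L_3$, and we get $O\theta n\cdot\dot z=0$. Thus
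$\dot z=N\,On$ for some $N(\tau)$. If $\theta$ is a rotation, we get
$\Omega\propto L_3$. In the same way $\delta g=\theta g$ gives
$\dot gg^{-1}\propto L_3$. Finally, variation of $S$ and (\ref{first}) give
$\la L_3,\Omega+\dot gg^{-1}\ra=N\om$. With $t=\int N\,d\tau$, the motion
(\ref{ans}) becomes
\begin{equation}
Y=z_0+O_0\,\big(t,\;\exp(\om tL_3)\,\vec y_S(g_0R)\big)
\end{equation}
with arbitrary constants $z_0,O_0,g_0,S$. Therefore {\em the solutions of
(\ref{lag}) are exactly the steady states of the rotator and their images
under its symmetries.}

For an isotropic rotator, put $s=Og$ and $\tilde S_0=S\,g^{-1}L_3g$. Then
\begin{equation}
\CL=p\cdot\dot z+\la\tilde S_0,s^{-1}\dot s\ra,\qquad p=M(S)\,sn ,
\label{top}
\end{equation}
which is the spherical top of \cite{hr} in first order form. To reach the
form of \cite{ck}, fix $0<\lambda<S$ and use the point $x=z+s(0,\vec d\,)$.
Let $B$ be the boost generator with $B^0{}_i=B^i{}_0=d^i$. Since
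$p\cdot\dot x=p\cdot\dot z+M\la B,s^{-1}\dot s\ra$, we have
\[
\CL=p\cdot\dot x+\la\Sigma,s^{-1}\dot s\ra,\qquad \Sigma=\tilde S_0-MB .
\]
Choose $\vec d$ orthogonal to the axis of $\tilde S_0$, with
$M^2d^2=S^2-\lambda^2$. The two Lorentz invariants of $\Sigma$ are then those
of $\tl=\lambda L_3$, so $\Sigma=\Lb^{-1}\tl\Lb$ for some $\Lb\in SO(3,1)$.
With $s=\Lambda\Lb$ and $\tv=-\Lb n$ we obtain
\begin{equation}
\CL=p\cdot\dot x+\la\tl,\;\Lambda^{-1}\dot\Lambda+\dot{\Lb}\Lb^{-1}\ra,
\qquad \Lambda^{-1}p+M(S)\,\tv=0 .
\label{two}
\end{equation}
From $\Sigma n=-M(0,\vec d\,)$ we also find
\begin{equation}
S^2=\lambda^2+(\tl\tv)^2,\qquad x-z=\Lambda\tl\tv/M .
\label{shift}
\end{equation}
For given $\tilde S_0$ the allowed $\vec d$ form a circle. The map
$(x,\Lambda,\Lb)\to(z,s,\tilde S_0)$ is thus a submersion onto the region
$S>\lambda$, where (\ref{top}) and (\ref{two}) have the same motions.

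If $M(S)$ is frozen to a constant $m$, (\ref{two}) is the two-frame
Lagrangian of \cite{ck}, up to the normalization of
$\tl$.\footnote{There the constraint is imposed as $p^2+m^2=0$ and
$\tl(\Lambda^{-1}p+m\tv)=0$. For future directed $p$, the vectors
$\Lambda^{-1}p$ and $-m\tv$ can then differ only by a boost in the $03$
plane, which can be absorbed in $\Lambda$ without changing $\CL$. We keep all
of $\Lb$, and do not use the final truncation to the column $\tv$ made in
\cite{ck}.} Its constraint is now a consequence of (\ref{ch}). By
(\ref{shift}), the extra variables $\tv$ measure the displacement of $x$ from
the center of mass.

We turn to the function $M(S)$, and begin with von Laue's virial argument.
Let $r$ be the distance from the axis. Conservation of $T^{\mu\nu}$ gives
\[
2\int(T^{11}+T^{22})\,d^3x=\frac{d^2}{dt^2}\int T^{00}r^2\,d^3x=0
\]
in a steady state. By (\ref{G}) and (\ref{F}) this says that
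$\int(G^{11}+G^{22})\,dR=2F$. The velocity lies in the $12$ plane and
$G\ge0$. If $v_m=\om r_m<1$ is the largest speed in the body, it follows that
\begin{equation}
0<\om S=\int\vec v\cdot G\vec v\,dR\le v_m^2\int(G^{11}+G^{22})\,dR
=2v_m^2F .
\label{vir}
\end{equation}
Insert $F=M-\om S$ and (\ref{first}). We conclude that {\em every rotator
obeying the null energy condition satisfies}
\begin{equation}
0\;<\;\alpha\equiv\frac{SM'}{M}\;\le\;\frac{2v_m^2}{1+2v_m^2}\;<\;\frac23 .
\label{one}
\end{equation}
In other words, $M$ increases with the spin and $M^3/S^2$ decreases. The
borderline law $M^3\propto S^2$ is the one known for rotating membranes
\cite{ky}.

For the converse we use a `drum', a flat membrane of constant tension
$\sigma$ spanning an elastic circular rim of radius $b$. Such bodies are
known from the theory of cosmic defects \cite{drum}. We shall solve for the
equation of state of the rim. The membrane has $\ve=\sigma\sqrt{\det h}$; it
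is causal and obeys the dominant energy condition. Let the rim have label
length $2\pi$ and energy $U(q)$ per unit proper length, where
$q=h_{11}^{-1}=b^{-2}-\om^2$. Its tension and its transverse and longitudinal
sound speeds are \cite{nqv}
\begin{equation}
\Theta=U-2qU',\qquad c_T^2=\Theta/U,\qquad c_L^2=1+2qU''/U' .
\label{rim}
\end{equation}
For this body
\begin{equation}
F=Z+2\pi b\,U(b^{-2}-\om^2),\qquad Z=\pi\sigma b^2 .
\label{dr}
\end{equation}
By the axial and reflection symmetries, only radial variations need be
considered. The drum is therefore steady if and only if
$\partial F/\partial b=0$.

Suppose that a smooth positive $M(S)$ is given, with $0<\alpha<2/3$ at some
$S_*>0$. Define $\om=M'$, $F=M-\om S$, $I=S/\om$ and $\kappa=SM''/M'$. For a
constant $\sigma\ge0$, define $b(S)>0$ and $U(S)$ by
\begin{equation}
I/b^2=F+Z,\qquad 2\pi b\,U=F-Z .
\label{def}
\end{equation}
The first equation has a unique positive root, and $Z(S_*)$ takes every
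positive value as $\sigma$ varies. Since $\alpha<2/3$, we can arrange that
\begin{equation}
\max(0,\,2\om S-M)<Z<\om S/2
\label{Z}
\end{equation}
at $S_*$, and hence near it. Put $v^2=\om^2b^2=\om S/(F+Z)$ and
$\beta=Z/(F+Z)$. Differentiating the first equation of (\ref{def}), with
$dF=-S\,d\om$, we find
\begin{equation}
\frac{d\ln b}{d\ln S}=\frac{1-\kappa+\kappa v^2}{2(1+\beta)},\qquad
\frac{dq}{d\ln S}=-\frac{D}{b^2(1+\beta)},
\label{dq}
\end{equation}
where $D=1-\kappa+\kappa v^2(3+2\beta)$. If $\kappa=0$, then $D=1$. Otherwise
$D$ is a non-constant rational function of $Z$, since
$v^2(3+2\beta)=\om S(3F+5Z)/(F+Z)^2$. In both cases we can choose $Z(S_*)$ in
(\ref{Z}) with $D\ne0$. Then (\ref{def}) defines a smooth equation of state
$U(q)$ near $q(S_*)$.

Differentiation of the second equation of (\ref{def}) now gives
\[
2\pi b\,U'dq=-S\,d\om-(F+Z)\frac{db}{b}
=-I\Big(\om\,d\om+\frac{db}{b^3}\Big)=\frac I2\,dq ,
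\]
so that $4\pi bU'=I$. For the function (\ref{dr}) this yields
\[
\frac{\partial F}{\partial b}=\frac{F+Z}{b}-\frac{I}{b^3}=0,\qquad
-\frac{\partial F}{\partial\om}=I\om=S .
\]
The drum is thus steady, with spin $S$ and mass $F+\om S=M(S)$. Moreover,
\[
qI=M-2\om S+Z>0,\qquad 2\pi b\,\Theta=\om S-2Z>0,\qquad U-\Theta=2qU'>0 .
\]
So the rim is slower than light and $0<\Theta<U$. We have shown that {\em a
smooth positive function $M(S)$ is, near a given positive spin, the mass of a
rotator obeying the null energy condition if and only if $0<SM'/M<2/3$ there.
The rotator can be chosen to obey the dominant energy condition.}

Many of these drums are causal. From $U'=I/4\pi b$, (\ref{rim}) and
(\ref{dq}),
\begin{align}
c_L^2&=1-\frac{(1-v^2)\,[(1-\kappa)(1+2\beta)-\kappa v^2]}{D}\nonumber\\
&=\frac{v^2-2\beta(1-v^2)+\kappa\,(3v^2-v^4+2\beta)}{D}.
\end{align}
Let $0\le\kappa\le1-\alpha$, which means that $M$ is convex in $S$ and $M^2$
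is concave in $S^2$. Then $D>0$. We have
$\kappa v^2\le\kappa\alpha/(1-\alpha)\le\alpha\le1-\kappa$, so the first line
gives $c_L^2\le1$. We have $2\beta<v^2$ by (\ref{Z}), so the second line
gives $c_L^2>0$. If $\alpha<1/2$ on a whole interval, we may take $\sigma=0$,
and a single causal ring realizes $M$ on all of it. The trajectory
$M^2=m^2+S^2/a^2$ has $\kappa=1-\alpha$ and $\alpha=1-m^2/M^2$. Hence {\em
the constant $2/3$ cannot be lowered even for causal rotators.}

Causality does, however, restrict the second derivative of $M$. Suppose that
the material is causal, and that $W$ is positive definite on the space
orthogonal to $u$. By (\ref{hess}) we can trade $\vec v$ for $\vec\pi$ near a
steady state, and write the energy as $H[\vec y,\vec\pi]$. We call the
rotator {\em stable} if each of its steady states has the least energy among
nearby states with the same momentum and angular momentum. Nearness refers to
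the $C^1$ norm of $\vec y$ and the $C^0$ norm of $\vec\pi$ on each piece. If
the $\vec y_S$ share a symmetry, we require this only for configurations with
that symmetry.

There is a simple test for stability. Convexity of $\ell$ in $\vec v$ gives
$H-\om J_3\ge F[\vec y,\om]$ for nearby states with angular momentum $J_3$
about the axis, with equality at the steady state. It is therefore enough
that $\vec y_S$ be a local minimum of $F$ at fixed $\om$. By Korn's
inequality, the slowly rotating balls constructed above pass this test within
their symmetry class.

Let $\xi=S^2$ and $\xi'=S'^2$, and consider
\begin{equation}
{\cal H}(\xi,\xi')=H\big[\vec y_{S'},\,(S/S')\,\vec\pi_{S'}\big].
\end{equation}
By (\ref{ch}), this state has zero momentum and angular momentum $(0,0,S)$.
Stability says that ${\cal H}$ has a local minimum in $\xi'$ at $\xi'=\xi$,
with value $M$. Denote partial derivatives by subscripts. On the diagonal we
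have ${\cal H}_2=0$ and ${\cal H}_{22}\ge0$, and differentiation of the first
relation gives ${\cal H}_{12}=-{\cal H}_{22}$. Hence
\[
\frac{d^2M}{d\xi^2}={\cal H}_{11}+2{\cal H}_{12}+{\cal H}_{22}
={\cal H}_{11}-{\cal H}_{22}\le{\cal H}_{11}.
\]
The first derivative of $\pi^0$ with respect to $\vec\pi$ is
$\vec v=G^{-1}\vec\pi$, and the second is the inverse of the Hessian of
$\ell$. So, by (\ref{hess}),
\[
4\xi^2\,{\cal H}_{11}=\int\vec\pi\cdot\Big[
\Big(\frac{\partial^2\ell}{\partial\vec v\,\partial\vec v}\Big)^{-1}
-G^{-1}\Big]\vec\pi\;dR\;\le\;0 .
\]
We conclude that {\em the mass of such a stable causal rotator is a concave
function of $S^2$,}
\begin{equation}
\frac{d^2M}{d(S^2)^2}\le0 .
\label{conc}
\end{equation}
Since $dM/d\xi=1/2I$, the moment of inertia $I=S/\om$ never decreases with
the spin. In Newtonian mechanics (\ref{hess}) is an equality, and this is the
familiar centrifugal stretching \cite{vmi}. In relativity the Lorentz
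contraction works against the stretching, and causality decides between them,
as it does for the radius of a ring \cite{nqv}. At $S=0$, (\ref{conc}) fixes
the sign of the $\om^4$ term in the effective Lagrangian $-F$. It is thus a
mechanical counterpart of the positivity bounds of \cite{adams}, valid at
every spin.

The stiffest ring has $\beta=0$ and $c_L=1$, so its $M^2$ is linear in $S^2$.
One might therefore expect $M^2$ to be concave in general. To see that it is
not, take a fluid membrane whose labels fill the unit disk, and put
$\chi=|R|^2$. Give it the proper energy density
$\frac12\rho(\chi)(1+1/\det h)$, and attach a rim with $U=\frac12U_0(1+q)$.
These are `rigid' materials of \cite{nqv,mnv}. They have $c_L=1$, are causal
and have positive definite $W$. For $0<\delta<1$ choose
\[
\rho=(\chi+\delta)^{-2},\qquad U_0=(1+\delta)^{-1},\qquad\mbox{so that}\quad
\int_\chi^1\rho+U_0-\chi\rho=\delta\rho .
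\]
For a flat configuration $r^2=f(\chi)$, with $f(0)=0$, $b^2=f(1)$ and
$w=\om^2$,
\begin{align}
F&=\frac\pi2\int_0^1\rho\,\Big(f'+\frac{1-wf}{f'}\Big)d\chi
+\pi U_0\Big(b+\frac1b-wb\Big),\nonumber\\
I&=-2\frac{\partial F}{\partial w}
=\pi\int_0^1\rho\,\frac f{f'}\,d\chi+2\pi U_0b .
\label{ex}
\end{align}
Stationarity with respect to $f'$ reads
\[
\rho\,\Big(1-\frac{1-wf}{f'^2}\Big)-w\int_\chi^1\frac\rho{f'}
+U_0\Big(\frac{1-w}b-\frac1{b^3}\Big)=0 .
\]
At $w=0$ this is solved by $f'=1$. The linearization there is
$\psi\mapsto2\rho\psi+U_0\int_0^1\psi$, which is positive definite and
invertible on $C[0,1]$. So there is a smooth family of steady states for
small $w$. They are local minima of $F$ among flat radial configurations, and
hence stable in our sense.

The function $\psi=\partial f'/\partial w$ at $w=0$ satisfies
$2\rho\psi+U_0\int_0^1\psi=\delta\rho$. Dividing by $\rho$ and integrating
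shows that $\int_0^1\psi>0$, and so $\psi<\delta/2$. At $w=0$, where $M=m$
and $I=I_0$, (\ref{ex}) then gives
\begin{gather*}
\frac{dI}{dw}=\pi\delta\int_0^1\rho\psi<\frac{\pi\delta}2,\qquad
m=\frac\pi\delta+\frac\pi{1+\delta}<\frac{2\pi}\delta,\\
I_0=\pi\ln\frac{1+\delta}\delta+\frac\pi{1+\delta}>\pi|\ln\delta| .
\end{gather*}
Using $dM/d\xi=1/2I$ and $\xi=wI^2$, we get at $\xi=0$
\begin{equation}
\frac{M\,d^2M/d\xi^2}{(dM/d\xi)^2}=-\frac{2m}{I_0^2}\,\frac{dI}{dw}
>-\frac2{(\ln\delta)^2}.
\end{equation}
Thus $M^k$ is strictly convex in $S^2$ at small spin as soon as
$k\ge1+2/(\ln\delta)^2$. Since $\delta$ can be arbitrarily small, {\em $M$
cannot be replaced in (\ref{conc}) by $M^k$ for any $k>1$.}

A few consequences are worth recording. By (\ref{one}), no rotator has a
constant mass. The Newtonian law $M=m+S^2/2I_0$ cannot reach $M=3m/2$, the
law $M^2=m^2+S^2/a^2$ cannot reach $M=\sqrt3\,m$, and the linear law
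$M=m+\om S$ cannot reach $M=3m$. By the converse, each of them is locally
realized at every positive spin below its threshold.

The two inequalities can also be combined. Suppose that a rotator obeying
(\ref{conc}) can be slowed smoothly to rest. Use its tangent at $S=0$ up to
$S^2=mI_0$, and the decrease of $M^3/S^2$ beyond that point. This gives
\begin{equation}
M\le m+\frac{S^2}{2I_0}\quad(S^2\le mI_0),\qquad
M\le\frac32\Big(\frac{m^2S^2}{I_0}\Big)^{1/3}\quad(S^2\ge mI_0).
\end{equation}
The two constants of the Newtonian rotator thus bound its whole relativistic
trajectory. Finally, (\ref{one}) gives
$S/Mr_m\le2v_m/(1+2v_m^2)\le1/\sqrt2$. For a free rotator, M{\o}ller's bound
$r_m\ge S/M$ \cite{mol} is therefore strengthened to $r_m\ge\sqrt2\,S/M$.

The results have definite limits. They concern free bodies in rigid rotation,
and say nothing about elementary particles, self-gravitating objects or
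fields that extend beyond the light cylinder. The bodies that show sharpness
are axially symmetric, so isotropic rotators may obey stronger bounds. We
have not claimed stability for the drums, and for the last example we have
proved it only within its symmetry class. A complete description of the
trajectories of rotators that are both causal and stable remains open.

To summarize, the spinning particle Lagrangian is the exact restriction of
the action of a relativistic rotator to its steady states. Its mass function
is not free. The energy condition allows, locally, precisely the slopes
$0<d\ln M/d\ln S<2/3$, and causality together with stability makes the mass
concave in the square of the spin.

\newpage

\end{document}
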